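\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{parikh}{Parikh's Theorem}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Prf}{\mathsf{Prf}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\begin{document}

\title{Solovay's Completeness from a Bounded Löb Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Solovay's arithmetical completeness theorem for the
provability logic $\GL$ in which the arithmetical evaluations are defined without
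fixed points. The earlier proof with this property, due to F.~Pakhomov, depends on
injecting inconsistencies into models of $\PA$ and on formalizing this construction
in second-order arithmetic. We replace all of that by a bounded form of Löb's
Theorem, which takes a few lines to prove. The evaluations come from a Solovay
function that is defined by an ordinary recursion and does not refer to itself.
A small modification gives the same result for extensions of
$\mathsf{I\Delta_0+Exp}$.
\end{abstract}

\section{Introduction}

The reading of $\Box$ as ``it is provable that'' goes back to K.~Gödel
\cite{God33}. By the work of M.H.~Löb \cite{Lob55}, every theorem of the modal logic
$\GL$ becomes a theorem of $\PA$ under this reading, whatever sentences are
substituted for its variables. K.~Segerberg \cite{Seg71} characterized $\GL$ by
finite Kripke models. R.M.~Solovay \cite{Sol76} used these models to show that no
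modal formula outside $\GL$ has this property.

Solovay simulates a Kripke model by a function that climbs through its worlds. The
function moves to a world $b$ when it finds a proof that $b$ is not its limit, so it
has to be defined in terms of its own code. D.~de~Jongh, M.~Jumelet and F.~Montagna
\cite{JJM91} replaced the function by a system of self-referential sentences.
Recently J.~Becker and B.~Sierra Miranda \cite{BS26} replaced the Kripke model by a
failed proof search, while keeping Solovay's arithmetical idea.

F.~Pakhomov \cite{Pak17} showed that the evaluations can be written down with no
fixed points at all. As far as we know, his has remained the only such proof. His
sentences are simple, but their verification is not. It uses the Injecting
Inconsistencies Theorem of R.~Verbrugge and A.~Visser \cite{VV94}, which rests on the
small reflection principle, on P.~Pudlák's results on lengths of proofs \cite{Pud86}
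and on the Omitting Types Theorem. Moreover, all of this has to be adapted and
carried out inside $\mathsf{ACA}_0$.

Here we prove the theorem, with fixed-point-free evaluations, using none of these
tools. We make two changes to Solovay's function. First, a move to $b$ is triggered
by a proof of the fixed sentence $\Box^{h(b)}\bot$, where $h(b)$ is the height of
$b$. This removes the self-reference, but now several worlds compete for the same
trigger. Second, the worlds take turns, and the bound on the proofs examined grows
enormously from one turn to the next. A bounded form of Löb's Theorem then shows
that any of the competitors may win. The Diagonal Lemma is used once, in the proof of
that bounded theorem, and the sentence it produces does not occur in the
evaluations. The proof is thus free of fixed points in the same sense as
\cite{Pak17}, whose verification uses the Diagonal Lemma through \cite{Pud86} and
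the Second Incompleteness Theorem.

As an example, let $e_j$ be a tower of twos of height $j^2$. Let $\sF_1$
(respectively $\sF_2$) say that there is a least $j>0$ such that $0=1$ has a
$\PA$-proof with code at most $e_j$, and that this $j$ is odd (respectively even).
These are the sentences that our construction gives for a root with two leaves. They
are provably incompatible, and Lemma~\ref{main_lemma} below shows that each is
consistent with $\PA$. Hence they refute
$\Diamond v\to(\Diamond u\to\Diamond(v\land u))$, the formula used as an example in
\cite{Pak17}.

Several ingredients are borrowed. The climbing function and the passage from
Lemma~\ref{main_lemma} to the theorem are Solovay's. The idea of reading a path
through the model off the superlogarithms of least proofs of iterated inconsistency
is Pakhomov's; he points to earlier parity constructions by Solovay and by
H.~Kotlarski \cite{Kot96}. Our bounded Löb theorem is a crude relative of the
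finitistic Second Incompleteness Theorem of H.~Friedman and Pudlák
\cite{Fri79,Pud86} and of A.~Critch's parametric bounded Löb theorem \cite{Cri16},
and its proof follows Löb's. Our contribution is the non-self-referential function,
together with the observation that this crude statement is enough to verify it.

\section{Preliminaries}

The logic $\GL$ is the least normal modal logic containing
$\Box(\Box\varphi\to\varphi)\to\Box\varphi$. If $\GL\nvdash\varphi$, then $\varphi$
is false at some world of a Kripke model whose frame is a finite strict partial order
\cite{Seg71}.

We put $\exp(x)=2^x$ and write $\exp^c$ for the $c$-th iterate of $\exp$. The tower
function is $\exp^\star(k)=\exp^k(0)$. We write $\EA$ for $\mathsf{I\Delta_0+Exp}$
and treat $\exp$ as a defined function symbol. A formula is \emph{elementary} if all
its quantifiers are bounded by terms, which may contain $\exp$. The theory $\EA$ can
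be axiomatized by open axioms and induction for elementary formulas. A sentence is
$\Sigma_1$ if it is equivalent in $\EA$ to $\exists x\,\theta(x)$ with $\theta$
elementary. True $\Sigma_1$-sentences are provable in $\EA$.

Let $\Prf(x,y)$ be the usual elementary proof predicate of $\PA$. For a sentence
$\sA$ we abbreviate
$$\Box\sA\leftrightharpoons\exists y\,\Prf(y,\gn{\sA}),\qquad
\Box_x\sA\leftrightharpoons\exists y\le x\,\Prf(y,\gn{\sA}),\qquad
\Diamond\sA\leftrightharpoons\lnot\Box\lnot\sA.$$
The sentence $\bot$ is $0=1$, an empty disjunction is $\bot$, and $\Box^k$ means $k$
nested boxes. An \emph{arithmetical evaluation} is a map $f$ from modal formulas to
arithmetical sentences that commutes with the Boolean connectives, including $\bot$,
and with $\Box$.

The derivability conditions and the Diagonal Lemma hold already over $\EA$ (see,
e.g., \cite{Bek05}):
\begin{enumerate}
\item[(D1)] if $\PA\vdash\sA$, then $\EA\vdash\Box\sA$;
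\item[(D2)] $\EA\vdash\Box(\sA\to\sB)\to(\Box\sA\to\Box\sB)$;
\item[(D3)] $\EA\vdash\sS\to\Box\sS$ for every $\Sigma_1$-sentence $\sS$;
\item[(DL)] for every formula $\theta(y)$ there is a sentence $\sS$ with
$\EA\vdash\sS\leftrightarrow\theta(\gn{\sS})$.
\end{enumerate}
We use (D1) and (D2) without comment. The only other fact we need is the version for
$\EA$ of a theorem of R.~Parikh \cite{Par71}. We recall its standard proof.

\begin{parikh}
If $\theta$ is elementary and $\EA\vdash\forall\vec x\,\exists y\,\theta(\vec x,y)$,
then for some number $c$ we have
$\EA\vdash\forall\vec x\,\exists y\le\exp^c(\max\vec x)\,\theta(\vec x,y)$.
\end{parikh}
\begin{proof}
Otherwise, by compactness, some model of $\EA$ has elements $\vec p$ such that
$\theta(\vec p,y)$ fails whenever $y\le\exp^c(\max\vec p)$ for a standard $c$. These
$y$ form an initial segment closed under $+$, $\cdot$ and $\exp$. Elementary formulas
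are absolute for this segment, so it is a model of
$\EA+\lnot\exists y\,\theta(\vec p,y)$, a contradiction.
\end{proof}

\section{Proof of Solovay's Theorem}\label{proof_section}

\begin{theorem}\label{completeness}
If $\GL\nvdash\varphi$, then $\PA\nvdash f(\varphi)$ for some arithmetical evaluation
$f$. The values of $f$ on variables can be taken to be disjunctions of the sentences
$\sF_a$ below, which are defined without fixed points.
\end{theorem}

Take a finite countermodel for $\varphi$ and add a new world $0$ below all its
worlds. We obtain a model on a strict partial order $(\{0,\ldots,n\},\prec)$ with
least element $0$, and a world $w\ne0$ with $w\nVdash\varphi$. The height $h(a)$ is
$0$ if $a$ is maximal and is $\max\{h(b)+1\mid b\succ a\}$ otherwise. Put
$$\sB_a\leftrightharpoons\Box^{h(a)}\bot.$$
Since $\PA$ is sound, no $\sB_a$ is provable in $\PA$. Since
$\PA\vdash\Box^k\bot\to\Box^{k+1}\bot$ for each $k$, we have
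\begin{equation}\label{height}
\PA\vdash\sB_a\leftrightarrow\bigvee_{b\succ a}\Box\sB_b.
\end{equation}

Let $e_j=\exp^\star(j^2)$. We define a function $g$ by primitive recursion. Put
$g(0)=0$. For $j>0$, let $b\in\{1,\ldots,n\}$ be congruent to $j$ modulo $n$, and put
$$g(j)=\begin{cases}
b&\text{if } g(j-1)\prec b\text{ and }\Box_{e_j}\sB_b,\\
g(j-1)&\text{otherwise.}
\end{cases}$$
The relation ``$x=e_j$ and $g(j)=a$'' is expressed by an elementary formula. Indeed,
it says that there are sequences
$\langle\exp^\star(0),\ldots,\exp^\star(j^2)\rangle$ and
$\langle g(0),\ldots,g(j)\rangle$ that obey the recursions and end in $x$ and $a$.
Their lengths and entries are at most $x+n$, and the recursion for $g$ examines only
proofs with codes at most $x$.

To each world $a$ we assign the sentences
$$\sV_a\leftrightharpoons\exists j\,(g(j)=a),\qquad
\sF_a\leftrightharpoons\sV_a\land\lnot\sB_a.$$
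Note that $\sV_a$ is $\Sigma_1$.

\begin{lemma}\label{main_lemma}
The following are provable in $\PA$:
\begin{enumerate}
\item\label{disjoint} $\lnot(\sF_a\land\sF_b)$, for $a\ne b$;
\item\label{box} $\sF_a\to\Box\bigvee_{b\succ a}\sF_b$, for $a\ne0$;
\item\label{diamond} $\sF_a\to\Diamond\sF_b$, for $a\prec b$.
\end{enumerate}
\end{lemma}

We first deduce the theorem from the lemma in the usual way.

\begin{proof}[Proof of Theorem~\ref{completeness}]
Let $f(v)$ be $\bigvee_{a\Vdash v}\sF_a$. We show by induction on $\psi$ that, for
all $a\ne0$,
$$a\Vdash\psi\ \Rightarrow\ \PA\vdash\sF_a\to f(\psi),\qquad
a\nVdash\psi\ \Rightarrow\ \PA\vdash\sF_a\to\lnot f(\psi).$$
For variables this follows from item~\ref{disjoint}, and the Boolean cases are
immediate. If $a\Vdash\Box\chi$, then $\PA\vdash\bigvee_{b\succ a}\sF_b\to f(\chi)$
by the induction hypothesis, so $\PA\vdash\sF_a\to\Box f(\chi)$ by item~\ref{box}.
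If $a\nVdash\Box\chi$, then $\PA\vdash\sF_b\to\lnot f(\chi)$ for some $b\succ a$, so
$\PA\vdash\sF_a\to\lnot\Box f(\chi)$ by item~\ref{diamond}.

Now suppose $\PA\vdash f(\varphi)$. Then $\PA\vdash\lnot\sF_w$, and hence
$\PA\vdash\lnot\sF_0$ by item~\ref{diamond}. As $\sV_0$ is provable, we get
$\PA\vdash\sB_0$, a contradiction.
\end{proof}

The first two items of Lemma~\ref{main_lemma} come from the following observation.

\begin{lemma}\label{limit_lemma}
For each world $a$, $\PA$ proves that $\sF_a$ holds iff $g(j)=a$ for all
sufficiently large $j$. Items~\ref{disjoint} and~\ref{box} of Lemma~\ref{main_lemma}
hold.
\end{lemma}
\begin{proof}
Reason in $\PA$ and assume $\sV_a$. If $g$ leaves $a$, it moves to some $b\succ a$
with $\Box\sB_b$, so $\sB_a$ holds by (\ref{height}). Conversely, if $\sB_a$ holds,
then $\Box\sB_b$ for some $b\succ a$. Then $\Box_{e_j}\sB_b$ for all large $j$, so
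$g$ cannot stay at $a$ through a large stage $j\equiv b\pmod n$. Thus $g$ stays at
$a$ forever iff $\lnot\sB_a$. This proves the first claim, and item~\ref{disjoint}
follows.

The function $g$ only moves upwards in a fixed finite order, so $\PA$ proves that it
is eventually constant. Hence $\PA\vdash\sV_a\to\bigvee_{b\succeq a}\sF_b$, and since
$\sB_a$ contradicts $\sF_a$,
$$\PA\vdash\sV_a\land\sB_a\to\bigvee_{b\succ a}\sF_b.$$
For $a\ne0$, the sentence $\sV_a$ provably implies both $\Box\sV_a$, by (D3), and
$\Box\sB_a$, by the definition of $g$. This gives item~\ref{box}.
\end{proof}

For the third item we need a bounded form of Löb's Theorem. It says that Löb's
hypothesis $\Box\sB\to\sB$ is needed only for proofs whose codes are not much larger
than a member of a given unbounded elementary set.

\begin{theorem}\label{bounded_lob}
Let $\sD(x)$ be an elementary formula and $\sB$ a sentence. There is a number $c$
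such that, for
$$\sH\leftrightharpoons
\forall x\,\big(\sD(x)\land\Box_{\exp^c(x)}\sB\to\sB\big),$$
we have
$\PA\vdash\big(\forall y\,\exists x\ge y\,\sD(x)\big)\land\Box\sH\to\Box\sB$.
\end{theorem}
\begin{proof}
By (DL), take a sentence $\sS$ with
$$\EA\vdash\sS\leftrightarrow\exists x\,\big(\sD(x)\land\Box_x(\sS\to\sB)\big).$$
Then $\sS$ is $\Sigma_1$. In $\EA$, from $\sD(x)\land\Box_x(\sS\to\sB)$ we obtain
$\sS$, then $\Box\sS$ by (D3), and then $\Box\sB$. By Parikh's Theorem there is $c$
such that
\begin{equation}\label{bound}
\EA\vdash\sD(x)\land\Box_x(\sS\to\sB)\to\Box_{\exp^c(x)}\sB.
\end{equation}
With this $c$ we have $\PA\vdash\sH\to(\sS\to\sB)$, and so
$\PA\vdash\Box\sH\to\Box(\sS\to\sB)$.

Now reason in $\PA$. If $\Box\sH$, then $\sS\to\sB$ has a proof. If $\sD$ is also
unbounded, some $x$ with $\sD(x)$ exceeds the code of this proof. Then (\ref{bound})
gives $\Box\sB$.
\end{proof}

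\begin{lemma}\label{diamond_lemma}
If $a\prec b$, then $\PA\vdash\sF_a\to\Diamond\sF_b$.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{bounded_lob} to the sentence $\sB_b$ and the elementary formula
$$\sD(x)\leftrightharpoons
\exists j\le x\,\big(x=e_j\land g(j)=a\land j+1\equiv b\ (\mathrm{mod}\ n)\big),$$
obtaining $c$ and $\sH$. We claim that $\PA\vdash\lnot\sF_b\to\sH$.

Since $\sB_b$ is unprovable and $e_c$ is a fixed number,
$\PA\vdash\lnot\Box_{e_c}\sB_b$. Reason in $\PA+\lnot\sF_b$. Suppose that $\sD(x)$
holds with witness $j$, and that $\Box_{\exp^c(x)}\sB_b$. We have $j^2+c\le c^2$ if
$j<c$, and $j^2+c\le(j+1)^2$ otherwise. Hence
$$\exp^c(x)=\exp^\star(j^2+c)\le\max(e_c,e_{j+1}),$$
and therefore $\Box_{e_{j+1}}\sB_b$. By the definition of $g$ we get $g(j+1)=b$, so
$\sV_b$ holds. Together with $\lnot\sF_b$ this yields $\sB_b$, and the claim is
proved.

Finally, reason in $\PA$ and assume $\sF_a$ and $\Box\lnot\sF_b$. The claim gives
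$\Box\sH$. By Lemma~\ref{limit_lemma}, $g$ is eventually equal to $a$, so $\sD$ is
unbounded. Theorem~\ref{bounded_lob} gives $\Box\sB_b$. Then $\sB_a$ holds by
(\ref{height}), which contradicts $\sF_a$.
\end{proof}

This completes the proof of Lemma~\ref{main_lemma}, and hence of
Theorem~\ref{completeness}.

\section{Conclusions}

We have obtained fixed-point-free evaluations from the derivability conditions,
Parikh's Theorem and one Löb-style argument. No model theory is formalized in
arithmetic, and no proof lengths are estimated by hand. The simplification we claim
is for the theorem with such evaluations. Solovay's own argument, which does not
provide them, is of about the same length as ours. It needs a self-referential
definition of the whole function, where we need an ordinary recursion,
Parikh's Theorem and an auxiliary self-referential sentence.

The argument depends very little on $\PA$ or on the coding of proofs. Pakhomov
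\cite{Pak17} conjectured that evaluations of his kind suffice for finitely
axiomatized extensions of $\EA$. Appendix~\ref{weak} confirms a form of this
conjecture. Our sentences are not literally his, but they too depend only on where
the least proofs of $\bot,\Box\bot,\Box^2\bot,\ldots$ lie among the towers of twos.

\appendix
\section{Extensions of Elementary Arithmetic}\label{weak}

This appendix is not needed for Theorem~\ref{completeness}. Let $\sT$ extend $\EA$
by an elementary set of axioms, and let $\Box$ now be its standard provability
predicate. Conditions (D1)--(D3) and (DL) hold for $\sT$, and the last three hold
also for formulas with free variables \cite{Bek05}.

\begin{theorem}
Suppose that $\sT\nvdash\Box^k\bot$ for every $k$. Then Theorem~\ref{completeness}
holds with $\sT$ in place of $\PA$, if we put $e_j=\exp^\star(mj)$ for a
sufficiently large number $m$ depending on the Kripke model.
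\end{theorem}

The hypothesis is necessary, because $\GL\nvdash\Box^k\bot$.

\begin{proof}
Soundness was used in Section~\ref{proof_section} only to see that no $\sB_a$ is
provable, and this is now the hypothesis. Two further points need attention.

First, $\EA$ does not prove that $e_j$ exists for every $j$, so we let $j$ range over
the numbers for which it does. For a fixed $m\ge1$, $\EA$ proves that these numbers
form an initial segment closed under successor, since $e_{j+1}=\exp^m(e_j)$. It also
proves that every $y$ is below some $e_j$: take the successor of the greatest $j$
with $e_j\le y$. The existence and monotonicity of $g$ up to stage $j$ are proved by
elementary induction with $e_j$ as a parameter. With these remarks the proof of
Lemma~\ref{limit_lemma} goes through in $\EA$.

Second, the constant $c$ in Lemma~\ref{diamond_lemma} must not depend on $m$. For
given $a\prec b$, the formula used there is the instance $z=m$ of a single elementary
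formula $\sD(x,z)$. Repeat the proof of Theorem~\ref{bounded_lob} with $z$ free,
starting from
$$\EA\vdash\sS(z)\leftrightarrow
\exists x\,\big(\sD(x,z)\land\Box_x(\sS(\dot z)\to\sB_b)\big),$$
where $\dot z$ denotes the numeral of $z$. Parikh's Theorem gives one $c$ such that,
for every $m$, the conclusion of Theorem~\ref{bounded_lob} holds in $\EA$ for
$\sD(x,m)$, with the bound $\exp^c(\max(x,m))$ in $\sH$. Choose $m$ greater than
these constants for all pairs $a\prec b$. For $j\ge1$ we have $e_j\ge m$, and
therefore for all $j$
$$\exp^c(\max(e_j,m))\le\max(e_2,e_{j+1}).$$
As $\EA$ refutes $\Box_{e_2}\sB_b$, this inequality can replace the one in the proof
of Lemma~\ref{diamond_lemma}. The rest of the argument is unchanged.
\end{proof}

\end{document}
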